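\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumerate,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{R}/\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\dpt}{\operatorname{dp}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Expansion in non-linear recurrences with small noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every non-linear polynomial Fibonacci recurrence, perturbed by one random bit at each step, mixes in logarithmic time modulo every integer. We extend this to other finite rings and to two classes of recurrences of higher order.
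\end{abstract}

\maketitle

\section{Introduction}

Consider a polynomial recurrence of order $k\geq 2$ over a finite commutative ring $R$, perturbed by noise:
\begin{equation}\label{e:rec}
X_{n+k}=uX_n+f(X_{n+1},\ldots,X_{n+k-1})+W_n .
\end{equation}
Here $u\in R$ is a unit, $f\in R[z_1,\ldots,z_{k-1}]$, and the $W_n$ are independent identically distributed random integers which take each of the values $0$ and $1$ with probability at least $\delta>0$. The tuples $(X_n,\ldots,X_{n+k-1})$ form a Markov chain on $R^k$ which preserves the uniform distribution. How long does it take to approach that distribution? If the noise takes boundedly many values, then counting the reachable states shows that order $\log|R|$ steps are necessary.

Questions of this kind go back to Chung, Diaconis and Graham \cite{CDG}. Chatterjee and Diaconis \cite{CD} showed that interleaving a random walk with a typical bijection produces expansion, and hence logarithmic mixing, and they raised the problem of finding explicit examples. They bounded the mixing time of the Fibonacci recurrence modulo $N$ by $O((\log N)^2)$, and put forward
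\begin{equation}\label{e:cube}
X_{n+2}=X_{n+1}^3+X_n+W_n
\end{equation}
as a non-linear analogue. For non-linear recurrences they obtained ergodicity, but no rate \cite[Proposition~8.1]{CD}. Dubail and Massouli\'e \cite{DM} improved the Fibonacci bound to $O(\log N\log\log N)$, and to $O(\log N)$ for almost all $N$. For recurrences of order one over $\F_p$, He \cite{He} proved the bound $p^{1+o(1)}$ for non-linear rational bijections of bounded degree, and He, Pham and Xu \cite{HPX} proved $O(\log p)$ for $x\mapsto 1/x$ by using expansion in $\operatorname{SL}_2(\F_p)$.

We show below that \eqref{e:cube} mixes in $O(\log N)$ steps modulo every $N$, as does the recurrence obtained by replacing the cube with any non-linear integer polynomial. In fact these chains are expanding in the following sense.

\begin{definition}
Let $P$ be the transition operator of the chain, and let $\kappa>0$. We call \eqref{e:rec} \emph{$\kappa$-expanding} if $\|P^n\varphi\|_2\leq 2e^{-\kappa n}\|\varphi\|_2$ for all $n\geq0$ and all $\varphi\in\ell^2(R^k)$ with sum zero.
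\end{definition}

Applying this to centred indicator functions, we see that from any initial state the total variation distance to uniformity after $n$ steps is at most $|R|^{k/2}e^{-\kappa n}$.

\begin{theorem}\label{t:main}
For all $k,d\geq2$, $B\geq 1$ and $\delta>0$, there is $\kappa>0$ with the following property. Suppose $f$ has total degree at most $d$. Let $c$ and $c'$ be the coefficients in $f$ of $z_1^{d-1}z_{k-1}$ and of $z_1z_{k-1}^{d-1}$, and set $\theta:=6(d!)^2u^{-d}cc'$. If
\begin{enumerate}[(i)]
\item $\theta$ generates $R$ as a ring with $1$, and
\item $|R/\theta R|\leq B$,
\end{enumerate}
then \eqref{e:rec} is $\kappa$-expanding.
\end{theorem}

When $k=2$ and $d=\deg f$, both $c$ and $c'$ are the leading coefficient of $f$. When $R=\Z/N\Z$, assumption (i) is automatic, and if $f$ is a fixed integer polynomial with $cc'\neq0$ then (ii) holds with $B$ independent of $N$. For \eqref{e:cube} we can take $B=216$. When $R$ is a finite field of characteristic greater than $\max(d,3)$, it is enough that $u^{-d}cc'$ be non-zero and lie in no proper subfield, and $\kappa$ is then independent of both the field and the coefficients. Neither assumption can simply be dropped: the chain could be confined to a subfield, or become linear modulo an ideal of large index.

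In order greater than two, a non-linear recurrence can conceal a linear one. For example, if $X_{n+3}+X_{n+2}+X_{n+1}+X_n=X_{n+2}^2+X_{n+1}^2+W_n$, then $Y_n:=X_{n+2}+X_n-X_{n+1}^2$ satisfies $Y_{n+1}=-Y_n+W_n$. Our second result says that for \emph{additive} feedback, meaning $f=f_1(z_1)+\cdots+f_{k-1}(z_{k-1})$, such quotients are the only obstruction. In this case we define polynomials $C_e(S)$ by
\begin{equation}\label{e:C}
C(x,S):=xS^k-ux-\sum_{j=1}^{k-1}f_j(x)S^j=\sum_{e\geq0}x^eC_e(S).
\end{equation}

\begin{theorem}\label{t:additive}
Fix a non-zero integer $u$, an additive $f$ with integer coefficients, and the law of the noise. The following are equivalent.
\begin{enumerate}[(i)]
\item The polynomials $C_e$, for $e\geq1$, have no non-constant common factor in $\Q[S]$.
\item There is $\kappa>0$ such that \eqref{e:rec} is $\kappa$-expanding over $\Z/N\Z$ for every $N$ coprime to $u$.
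\end{enumerate}
\end{theorem}

In particular (i) holds, in any order, if a single $f_j$ is non-linear.

Let us indicate where the expansion comes from. Taking commutators with translations lowers the degree of a polynomial shear, as in Weyl differencing. We use this to find two opposite linear shears and a translation inside the group generated by the effects of the noise at different times. This is the configuration behind the expanders of Margulis \cite{Mar}. Our shears have uncontrolled coefficients, and we handle this by adapting the spectral measure arguments of Burger \cite{Bur} and Shalom \cite{Sha}; see Remark~\ref{r:shalom}. Expanders were previously built from polynomial shears in three or more variables by Caprace and Kassabov \cite{CK}, through property (T).

We do not classify recurrences with arbitrary feedback in order $k\geq3$. Shears also need at least two co-ordinates, so we prove nothing about the first order chain $X_{n+1}=X_n^3+W_n$.

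\section{Group structure of polynomial recurrences}

In this section $R$ is any commutative ring in which $u$ is a unit. Define permutations of $R^k$ by
\begin{align*}
h(x_1,\ldots,x_k)&:=(x_2,\ldots,x_k,\;ux_1+f(x_2,\ldots,x_k)),\\
\sigma(b)(x_1,\ldots,x_k)&:=(x_1,\ldots,x_{k-1},\;x_k+b)\qquad(b\in R).
\end{align*}
A step of the chain applies $\sigma(W_n)h$. For $n\in\Z$, put $\sigma_n(b):=h^n\sigma(b)h^{-n}$ and $\sigma_n:=\sigma_n(1)$. Then
\begin{equation}\label{e:steps}
(\sigma(b_0)h)\cdots(\sigma(b_{m-1})h)=\sigma_0(b_0)\cdots\sigma_{m-1}(b_{m-1})\,h^m .
\end{equation}

\begin{lemma}\label{l:uniform}
For each $x\in R^k$, the map $(b_0,\ldots,b_{k-1})\mapsto\sigma_0(b_0)\cdots\sigma_{k-1}(b_{k-1})x$ is a bijection of $R^k$.
\end{lemma}
\begin{proof}
By \eqref{e:steps}, the value is the state reached from $h^{-k}x$ in $k$ steps with successive inputs $b_{k-1},\ldots,b_0$. Its $j$th co-ordinate is the $j$th input plus a function of the earlier inputs.
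\end{proof}

\begin{definition}
Let $T$ be a homomorphism from the additive group $R^2$ to some group, and let $\alpha,\beta\in R$. Elements $s_1,s_2$ of that group are \emph{opposite shears for $T$ with coefficients $\alpha,\beta$} if for all $a,b\in R$,
\[ s_1T(a,b)s_1^{-1}=T(a+\alpha b,\,b),\qquad s_2T(a,b)s_2^{-1}=T(a,\,b+\beta a).\]
\end{definition}

\begin{lemma}\label{l:corner}
Let $d,c,c'$ be as in Theorem~\ref{t:main}, and let $m:=d!$ if $k=2$ and $m:=(d-1)!$ otherwise. Let $T(a,b)$ be the translation adding $a$ to $x_1$ and $b$ to $x_k$. Then there are words $s_1,s_2$ of length at most $2^d$ in $\sigma_{-2},\sigma_{-1},\sigma_0,\sigma_1$ and their inverses which are opposite shears for $T$ with coefficients
\[\alpha=-mu^{-2}c',\qquad \beta=mu^{2-d}c.\]
\end{lemma}
\begin{proof}
Write $\Delta_{j,a}$ for the difference operator with step $a$ in the $j$th variable. By direct calculation,
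\begin{itemize}
\item $\sigma_0=T(0,1)$ and $\sigma_{-1}=T(u^{-1},0)$;
\item $\sigma_1$ adds $1$ to $x_{k-1}$, and adds $(\Delta_{k-1,1}f)(x_1,\ldots,x_{k-1})$ to $x_k$;
\item $\sigma_{-2}$ adds $u^{-1}$ to $x_2$, and adds $-u^{-1}(\Delta_{1,u^{-1}}f)(x_2,\ldots,x_k)$ to $x_1$.
\end{itemize}

Suppose $g$ adds a constant to $x_{k-1}$ and adds $\psi(x_1,\ldots,x_{k-1})$ to $x_k$. Then the commutator $g^{-1}\sigma_{-1}^{-1}g\sigma_{-1}$ adds $\Delta_{1,u^{-1}}\psi$ to $x_k$ and fixes the other co-ordinates. Let $s_2$ be the result of taking this commutator $d-2$ times, starting from $\sigma_1$. It is a word of length $3\cdot2^{d-2}-2$. The polynomial which it adds to $x_k$ is $\Delta_{1,u^{-1}}^{d-2}\Delta_{k-1,1}f$. This has degree at most $1$, and its coefficient of $x_1$ is $u^{2-d}\partial_1^{d-1}\partial_{k-1}f=\beta$. So $s_2$ is affine, and its linear part sends the basis vector $e_1$ to $e_1+\beta e_k$ and fixes $e_k$.

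In the same way, let $s_1$ be obtained from $\sigma_{-2}$ by taking $d-2$ commutators with $\sigma_0$. It is affine, and the coefficient of $x_k$ in the polynomial which it adds to $x_1$ is $-u^{-2}\partial_1\partial_{k-1}^{d-1}f=\alpha$. So its linear part sends $e_k$ to $e_k+\alpha e_1$ and fixes $e_1$.
\end{proof}

\subsection{Additive feedback}\label{s:additive}

Suppose now that $u$ is a non-zero integer and that $f$ is additive with integer coefficients. We pass to what is known as the Galois configuration of the shift register (see e.g.\ \cite{Dub}), by making the triangular change of co-ordinates
\[ y_i:=x_{k-i}-\sum_{j=i+1}^{k-1}f_j(x_{j-i})\qquad(0\leq i<k).\]
We identify $(y_0,\ldots,y_{k-1})$ with the polynomial $y=\sum_iy_iS^i$. So elements of $R^k$, $\Z^k$ and $\Q^k$ are now polynomials in $S$ of degree less than $k$. We write $T_v$ for the translation $y\mapsto y+v$.

\begin{lemma}\label{l:galois}
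In these co-ordinates, $\sigma_0=T_1$ and $h(y)=Sy-C(y_{k-1},S)$. In particular,
\begin{equation}\label{e:shift}
h(y+v)=h(y)+Sv\qquad\text{whenever }\deg v\leq k-2,
\end{equation}
and so $\sigma_j=T_{S^j}$ for $0\leq j<k$.
\end{lemma}
\begin{proof}
Only $y_0$ involves $x_k$, which gives the first claim. We have $y_{k-1}=x_1$, and substitution shows that $h$ replaces $y_0$ by $ux_1$, and $y_i$ by $y_{i-1}+f_i(x_1)$ for $i\geq1$. Now compare with \eqref{e:C}.
\end{proof}

Let $v\in\Z^k$ be non-zero, with lowest term in degree $a$ and highest term in degree $b$. A \emph{shift} of $v$ is an element of $\Z^k$ of the form $S^nv$ with $n\in\Z$. A \emph{shear along $v$} is a map $y\mapsto y+\psi(y)v$, where $\psi\in\Z[y_0,\ldots,y_{k-1}]$ does not involve $y_a,\ldots,y_b$. We call it \emph{non-constant} if the polynomial $\psi$ is non-constant. Shears along $v$ are permutations, and they compose by adding their polynomials $\psi$.

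\begin{lemma}\label{l:cycle}
Let $G$ be a group of permutations of $R^k$ which contains $\sigma_0$ and is normalised by $h$. Suppose $G$ contains a non-constant shear along $v$. Then there are shifts $v',v''$ of $v$ such that $G$ contains opposite shears for $(a,b)\mapsto T_{av'+bv''}$ whose coefficients are non-zero integers.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:galois}, $G$ contains $T_w$ for all $w\in\Z^k$. Write the shifts of $v$ as $v_n=S^nD$ for $0\leq n<k-r$, where $D(0)\neq0$ and $r=\deg D$.

By \eqref{e:shift}, conjugating $y\mapsto y+\psi(y)v_n$ by $h$ gives $y\mapsto y+\psi(h^{-1}y)v_{n+1}$, provided $n+1<k-r$. Moreover $\psi$ is free of $y_n,\ldots,y_{n+r}$ if and only if $\psi\circ h^{-1}$ is free of $y_{n+1},\ldots,y_{n+r+1}$. Now $h$ is a polynomial automorphism over $\Z[1/u]$, and denominators can be cleared by passing to a power of a shear. So by conjugating in both directions, we find that $G$ contains a non-constant shear along every $v_n$.

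Taking a commutator with $T_{S^j}$ replaces $\psi$ by its difference in the variable $y_j$. By doing so repeatedly we reduce to $\deg\psi=1$, and we then remove the constant term by an integer translation. Thus $G$ contains, for each $n$, a linear map
\[\tau_n:y\mapsto y+\lambda_n(y)v_n,\]
where $\lambda_n$ is a non-zero integer linear form vanishing on $S^n,\ldots,S^{n+r}$.

Form a directed graph with an edge $n\to m$ when $\lambda_n(v_m)\neq0$. It has no loops. Since $S$ is invertible modulo $D$, the $v_m$ together with $S^n,\ldots,S^{n+r-1}$ span $\Q^k$, and so every vertex $n$ has an outgoing edge. Take a shortest directed cycle, and relabel its vertices as $1\to2\to\cdots\to q\to1$, where $q\geq2$. By minimality there are no other edges between these vertices.

If $A_1^2=A_2^2=A_2A_1=0$, then
\[(1+A_1)(1+A_2)(1+A_1)^{-1}(1+A_2)^{-1}=1+A_1A_2.\]
Starting from $\tau_1$ and applying this with $1+A_2=\tau_2,\ldots,\tau_{q-1}$ in turn, we obtain an element $s_1:y\mapsto y+t\lambda_{q-1}(y)v_1$ of $G$, where $t$ is a non-zero integer. It fixes $v_1$ and sends $v_q$ to $v_q+t\lambda_{q-1}(v_q)v_1$. The element $s_2:=\tau_q$ fixes $v_q$ and sends $v_1$ to $v_1+\lambda_q(v_1)v_q$. We conclude with $v':=v_1$ and $v'':=v_q$.
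\end{proof}

\section{Opposite shears with unbounded coefficients}

We say that a unitary operator $g$ \emph{moves} a vector $\varphi$ by $\|g\varphi-\varphi\|$. For $t\in\T$, we write $|t|$ for the distance from $t$ to $0$, and $e(t):=e^{2\pi it}$.

\begin{lemma}\label{l:relT}
For every $B\geq1$ there is $K$ with the following property. Let $R$ be a finite commutative ring, let $T$ be a unitary representation of $R^2$, and let $s_1,s_2$ be unitary operators which are opposite shears for $T$ with coefficients $\alpha,\beta$. Put $\gamma:=\alpha\beta$, and suppose $|R/6\gamma R|\leq B$.

If each of $s_1$, $s_2$ and $T(0,1)$ moves a unit vector $\varphi$ by at most $\varepsilon$, then $T(0,b)$ moves $\varphi$ by at most $K\sqrt\varepsilon$ for every $b$ in the subring $R_0:=\Z[6\gamma]$ of $R$.
\end{lemma}
\begin{proof}
Implicit constants in this proof depend only on $B$, and we may assume $\varepsilon\leq1$. Replacing $T(a,b)$ with $T(\alpha a,b)$, we may also assume that $\alpha=1$ and $\beta=\gamma$.

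Let $\widehat R:=\Hom(R,\T)$, which is an $R$-module under $(a\chi)(b):=\chi(ab)$. For $(\xi,\eta)\in\widehat R^2$, let $\nu(\xi,\eta)$ be the squared norm of the projection of $\varphi$ to the subspace on which every $T(a,b)$ acts as $e(\xi(a)+\eta(b))$. Then $\nu$ is a probability measure. The operators $s_1^{-1}$ and $s_2^{-1}$ permute these subspaces according to
\[E_1(\xi,\eta):=(\xi,\,\eta+\xi),\qquad E_2(\xi,\eta):=(\xi+\gamma\eta,\,\eta),\]
and so
\begin{equation}\label{e:inv}
|\nu(E_i^jY)-\nu(Y)|\leq2|j|\varepsilon\qquad(Y\subseteq\widehat R^2,\ j\in\Z,\ i=1,2).
\end{equation}
Set $\rho:=1/(16B)$. Since $|e(t)-1|\geq4|t|$, the assumption on $T(0,1)$ gives
\begin{equation}\label{e:small}
\nu\{(\xi,\eta):|\eta(1)|>\rho\}=O(\varepsilon).
\end{equation}

For $n\geq0$, let $M_n:=\{2^j(6\gamma)^n:0\leq j\leq n\}$. Define the \emph{depth} $\dpt\chi$ of $\chi\in\widehat R$ to be the least $n$ such that $|\chi(a)|>\rho$ for some $a\in M_n$, or $\infty$ if there is no such $n$.

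We first show that if $\dpt\chi=\infty$ then $\chi$ vanishes on $R_0$. Put $t_n:=\chi((6\gamma)^n)$. We have $|2^jt_n|\leq\rho$ for all $j\leq n$, and hence $|t_n|\leq2^{-n}\rho$. As $R$ is finite, $t_n=0$ for large $n$. Suppose some $t_n$ is non-zero, and take $n$ greatest. Then $b\mapsto\chi((6\gamma)^nb)$ defines a character of $R_0/6\gamma R_0$. The order of this group is the size of the kernel of multiplication by $6\gamma$ on $R_0$. That is at most the size of the kernel on $R$, which equals $|R/6\gamma R|$. So $|t_n|\geq1/B>\rho$, a contradiction.

It therefore suffices to prove that $\nu(\Omega)=O(\varepsilon)$, where
\[\Omega:=\{(\xi,\eta):\min(\dpt\xi,\dpt\eta)<\infty\},\]
since $\|T(0,b)\varphi-\varphi\|^2\leq4\nu(\Omega)$ for $b\in R_0$. Let
\[A:=\{(\xi,\eta)\in\Omega:\dpt\eta\leq\dpt\xi\},\qquad A':=\{(\xi,\eta)\in A:\dpt\eta\geq1\}.\]
By \eqref{e:small}, $\nu(A\setminus A')=O(\varepsilon)$. We will cover $\Omega$ with three copies of $A$, and fit four disjoint copies of $A'$ inside $\Omega$.

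Let $(\xi,\eta)\in\Omega$. If $\dpt\xi=\infty$ then $(\xi,\eta)\in A$. Otherwise, take $a\in M_{\dpt\xi}$ with $|\xi(a)|>\rho$. Suppose the three points $(\eta+j\xi)(a)$, for $j=0,1,2$, have lifts $p_j\in[-\rho,\rho]$. Then the integer $p_0-2p_1+p_2$ is zero, so $(p_2-p_0)/2$ is a lift of $\xi(a)$, contradicting $|\xi(a)|>\rho$. Hence $E_1^j(\xi,\eta)\in A$ for some $j\in\{0,1,2\}$. By \eqref{e:inv},
\begin{equation}\label{e:three}
\nu(\Omega)\leq3\nu(A')+O(\varepsilon).
\end{equation}

For the other direction, note that if $w\in\T$ and $6w\neq0$, then the non-negative multiples of $w$ are dense or form a cyclic group of order $q\geq4$. Since $\lfloor q/4\rfloor/q\geq1/7$, in either case four of these multiples are at pairwise distance greater than $1/8$. By compactness, there is $J=J(B)$ such that whenever $|6w|\geq\rho/2$, we can find $j_1,\ldots,j_4\in\{0,\ldots,J\}$ with
\begin{equation}\label{e:spread}
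|(j_l-j_{l'})w|>1/8\geq2\rho\qquad(l\neq l').
\end{equation}

Now suppose $1\leq n:=\dpt\eta<\infty$. Since $M_n=6\gamma M_{n-1}\cup12\gamma M_{n-1}$, there is $a\in M_{n-1}$ such that $w:=\eta(\gamma a)$ satisfies $|6w|>\rho$ or $|12w|>\rho$. In both cases $|6w|\geq\rho/2$. For each such $\eta$, fix a choice of $a$ and of a tuple $(j_1,\ldots,j_4)$ satisfying \eqref{e:spread}. If $(\xi,\eta)\in A'$, then $\dpt\xi\geq n$, so $|\xi(a)|\leq\rho$, and so $(\xi+j_l\gamma\eta)(a)$ is within $\rho$ of $j_lw$. Hence the images of the fibre of $A'$ over $\eta$ under $E_2^{j_1},\ldots,E_2^{j_4}$ are pairwise disjoint. They lie in the fibre of $\Omega$ over $\eta$. Partition $A'$ into at most $(J+1)^4$ pieces according to the chosen tuple, and apply \eqref{e:inv} to each piece. We obtain
\[4\nu(A')\leq\nu(\Omega)+O(\varepsilon).\]
Together with \eqref{e:three}, this gives $\nu(\Omega)=O(\varepsilon)$, as required.
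\end{proof}

\begin{remark}\label{r:shalom}
For fixed non-zero integers $\alpha,\beta$, this is a case of the relative property (T) studied by Burger \cite{Bur}. The idea of ordering characters by the first power of a ring generator which they detect is due to Shalom \cite{Sha}; see also Kassabov \cite{Kas}. Their theorems use the elementary matrices with entry $1$ and with entry $\gamma$ in \emph{both} positions, whereas a recurrence supplies only one matrix in each position. This makes a real difference, since over $\F_2[\gamma]$ our two matrices generate a dihedral group. The factor $6$ in the definition of depth serves to exclude such small torsion, and the powers of $2$ deal with characters which stay small on every power of $6\gamma$.
\end{remark}

\section{Rigid translations}\label{s:rigid}

We return to the setting and co-ordinates of Section~\ref{s:additive}. Let $\U$ be a non-principal ultrafilter on $\N$, let $(N_i)_i$ be positive integers coprime to $u$, and let $R:=\prod_{i\to\U}\Z/N_i\Z$. Subgroups and permutations of $R^k$ are called \emph{internal} if they are ultraproducts of subgroups and permutations of the $(\Z/N_i\Z)^k$. Internal permutations act unitarily on the Hilbert space ultraproduct of the spaces $\ell^2((\Z/N_i\Z)^k)$.

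Let $\Hil$ be the space of vectors fixed by $\sigma_n$ for every $n\in\Z$, and let $G$ be the group of internal permutations which fix $\Hil$ pointwise. Since $h$ preserves $\Hil$, it normalises $G$. By Lemma~\ref{l:galois}, $T_v\in G$ for all $v\in\Z^k$.

\begin{definition}
We call $v\in\Z^k$ \emph{rigid} if there is an integer $m\geq1$ such that $T_{av}\in G$ for all $a\in mR$.
\end{definition}

The rigid vectors form a subgroup of $\Z^k$. By \eqref{e:shift}, any shift of a rigid vector is rigid.

\begin{lemma}\label{l:shearRigid}
If $G$ contains a non-constant shear along $v$, then $v$ is rigid.
\end{lemma}
\begin{proof}
Take $v',v''$ and opposite shears as in Lemma~\ref{l:cycle}, with coefficients $\alpha,\beta$. These shears and $T_{v''}$ fix $\Hil$. Apply Lemma~\ref{l:relT} in each $\Z/N_i\Z$, with $B:=6|\alpha\beta|$, to a representing sequence of a unit vector of $\Hil$. Here the subring $R_0$ is all of $\Z/N_i\Z$, so we find that $T_{bv''}\in G$ for all $b\in R$. So $v''$ is rigid, and hence so is $v$.
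\end{proof}

\begin{lemma}\label{l:cosets}
Let $V=\prod_{i\to\U}V_i$ be an internal subgroup of $R^k$ such that $T_v\in G$ for all $v\in V$. Then each vector of $\Hil$ is represented by a sequence $(\varphi_i)_i$ with $\varphi_i$ constant on the cosets of $V_i$. Consequently, $G$ contains every internal permutation which preserves each coset of $V$.
\end{lemma}
\begin{proof}
Let $(\varphi_i)_i$ represent a vector of $\Hil$, and choose $v_i\in V_i$ maximising $\|T_{v_i}\varphi_i-\varphi_i\|$. By assumption this maximum tends to $0$ along $\U$. So we may replace $\varphi_i$ with the average of its translates by $V_i$.
\end{proof}

\begin{theorem}\label{t:rigid}
Suppose the polynomials $C_e$, for $e\geq1$, have no non-constant common factor in $\Q[S]$. Then $G$ contains every translation of $R^k$.
\end{theorem}
\begin{proof}
Note that $C_1$ is monic of degree $k$ with constant term $-u$, while for $e\geq2$ we have $C_e=Sw_e$ with $w_e\in\Z^k$ of degree at most $k-2$.

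We first show that each $w_e$ is rigid. By Lemma~\ref{l:galois}, the element $h^{-1}\sigma_0^uh$ of $G$ is
\[y\mapsto y+S^{-1}\big(u+C(y_{k-1}+1,S)-C(y_{k-1},S)\big).\]
Composing with the integer translation by $-S^{-1}(u+C_1)$, we see that $G$ contains
\[g:y\mapsto y+\sum_{e\geq2}p_e(y_{k-1})w_e,\qquad\text{where }p_e(x):=(x+1)^e-x^e.\]
Maps of this shape preserve $y_{k-1}$, and so they compose by adding the polynomial coefficients of the $w_e$.

We argue by downward induction on $e$. Suppose $w_{e'}$ is rigid for all $e'>e$, and that $w_e\neq0$. By Lemma~\ref{l:cosets}, for a suitable $m\geq1$ we may delete the terms with $e'>e$ from $g^m$ and remain in $G$. Now take $e-2$ commutators with $T_{S^{k-1}}$. Each of these replaces the polynomial coefficients by their differences. Since $\deg p_{e'}=e'-1$, the result is a non-constant shear along $w_e$ composed with an integer translation. So $w_e$ is rigid by Lemma~\ref{l:shearRigid}. This completes the induction, and it follows that $C_e$ is rigid for all $e\geq2$.

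By hypothesis these $C_e$ are not all zero. Let $D$ be a non-zero rigid vector of least degree. If $v$ is rigid, then a positive multiple of its remainder on division by $D$ in $\Q[S]$ is an integer combination of $v$ and shifts of $D$. That multiple is rigid, and so it is zero. Thus $D$ divides every rigid vector, and in particular it divides $C_e$ for $e\geq2$.

We claim that $D$ also divides $C_1$. Let $v$ be the shift of $D$ of degree $k-1$, let $t$ be its leading coefficient, and set $v':=Sv-tC_1\in\Z^k$. For $a\in R$, Lemma~\ref{l:galois} gives
\[h(y+av)=h(y)+av'-\sum_{e\geq2}\big((y_{k-1}+at)^e-y_{k-1}^e\big)C_e,\]
and each coefficient in the sum is a multiple of $a$. Let $m$ witness the rigidity of $v$ and of all the $C_e$ with $e\geq2$, and let $V:=\sum_{e\geq2}mR\,C_e$. For $a\in mR$, the permutation $T_{av'}^{-1}hT_{av}h^{-1}$ preserves each coset of $V$, so it lies in $G$ by Lemma~\ref{l:cosets}. Since $hT_{av}h^{-1}\in G$, we get $T_{av'}\in G$. So $v'$ is rigid. Hence $D$ divides $v'$, and therefore $C_1$.

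By hypothesis $D$ is then constant. Its shifts are rigid, so $G$ contains the translations by $(m'R)^k$ for some $m'\geq1$. Finally, every element of $R$ is congruent modulo $m'R$ to one of $0,\ldots,m'-1$, and $G$ contains the integer translations.
\end{proof}

\section{Consequences for the Markov chain}

In this section $R$ is finite again, and $\ell^2_0$ denotes the space of functions on $R^k$ with sum zero.

\begin{lemma}\label{l:mixing}
Let $m\geq1$ and $0<\varepsilon\leq1$. Suppose that for some set $I$ of $m$ consecutive integers, every unit vector of $\ell^2_0$ is moved by at least $\varepsilon$ by some $\sigma_j$ with $j\in I$. Then \eqref{e:rec} is $\kappa$-expanding with $\kappa=\delta^m\varepsilon^2/(4m)$.
\end{lemma}
\begin{proof}
Conjugating by a power of $h$, we may assume $I=\{0,\ldots,m-1\}$. Let $\varphi\in\ell^2_0$ be a unit vector, and take $j\in I$ such that $\sigma_j$ moves it by at least $\varepsilon$. By \eqref{e:steps}, $\|P^m\varphi\|=\|\E(\varphi\circ g)\|$, where $g:=\sigma_0(W_0)\cdots\sigma_{m-1}(W_{m-1})$. There are disjoint events, each of probability at least $\delta^m$, on which $g=1$ and $g=\sigma_j$ respectively. So by the parallelogram law,
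\[\|P^m\varphi\|\leq1-2\delta^m+\delta^m\|\varphi+\varphi\circ\sigma_j\|\leq1-\delta^m\varepsilon^2/4\leq e^{-\kappa m}.\]
The claim follows, since $P$ maps $\ell_0^2$ to itself with norm at most $1$, and $e^{\kappa m}\leq2$.
\end{proof}

We can now prove the two theorems stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $T,s_1,s_2,\alpha,\beta$ be as in Lemma~\ref{l:corner}, and put $\gamma:=\alpha\beta$. Then $\theta$ is an integer multiple of $6\gamma$. So (i) gives $\Z[6\gamma]=R$, and (ii) gives $|R/6\gamma R|\leq B$. Let $K=K(B)$ be as in Lemma~\ref{l:relT}.

Suppose a unit vector $\varphi\in\ell^2_0$ is moved by at most $\varepsilon$ by each of $\sigma_{-2},\ldots,\sigma_k$. For $0\leq n<k$, the vector $h^{-n}\varphi$ is moved by at most $\varepsilon$ by each of $\sigma_{-2},\ldots,\sigma_1$, and hence by at most $2^d\varepsilon$ by each of $s_1$, $s_2$ and $T(0,1)$. We have $T(0,b)=\sigma(b)$, so by Lemma~\ref{l:relT}, $\sigma_n(b)$ moves $\varphi$ by at most $K\sqrt{2^d\varepsilon}$ for every $b\in R$.

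By Lemma~\ref{l:uniform}, the average of $\varphi\circ\sigma_0(b_0)\cdots\sigma_{k-1}(b_{k-1})$ over $(b_0,\ldots,b_{k-1})\in R^k$ is zero. Therefore $1=\|\varphi\|\leq kK\sqrt{2^d\varepsilon}$. This bounds $\varepsilon$ from below in terms of $k$, $d$ and $B$, and we conclude by Lemma~\ref{l:mixing} with $m=k+3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:additive}]
Suppose (i) holds but (ii) fails. By Lemma~\ref{l:mixing}, for each $i\geq1$ there are $N_i$ coprime to $u$ and a unit vector $\varphi_i\in\ell^2_0((\Z/N_i\Z)^k)$ which is moved by less than $1/i$ by every $\sigma_n$ with $|n|\leq i$. In the notation of Section~\ref{s:rigid}, the sequence $(\varphi_i)_i$ represents a unit vector of $\Hil$. By Theorem~\ref{t:rigid} and Lemma~\ref{l:cosets}, this vector is also represented by a sequence of constant functions. That is impossible, since each $\varphi_i$ is orthogonal to the constants.

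Conversely, suppose (i) fails. Since $C_1$ is monic, there is a non-constant monic $D\in\Z[S]$ which divides $C_e$ in $\Z[S]$ for all $e\geq1$. By Lemma~\ref{l:galois}, a step of the chain acts modulo $D$ by the affine map $y\mapsto Sy-C_0+W_n$. Let $\lambda(y)$ be the constant coefficient of the remainder of $y$ on division by $D$, and let $\varphi(y):=e(\lambda(y)/N)$. For $N>1$ we have $\varphi\in\ell^2_0$, and for each $n$,
\[\frac{\|P^n\varphi\|}{\|\varphi\|}=\prod_{j=0}^{n-1}\big|\E\,e\big(W_0\lambda(S^j)/N\big)\big|.\]
For fixed $n$ this tends to $1$ as $N\to\infty$, and so (ii) fails.
\end{proof}

\begin{remark}
Each $\sigma_n$ is a word of length $2|n|+1$ in $h$ and $\sigma_0$. So under the hypotheses of Theorem~\ref{t:main} or of Theorem~\ref{t:additive}(i), the proofs also show that the $4$-regular graphs on $R^k$ with edges $\{x,hx\}$ and $\{x,\sigma_0x\}$ form a family of expanders.
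\end{remark}

\end{document}
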